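\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\Rad}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nole}{\trianglelefteq}
\newcommand{\noge}{\trianglerighteq}
\newcommand{\nog}{\vartriangleright}
\newcommand{\fin}{\hspace*{\fill}$\triangle$}
\DeclareMathOperator{\Id}{Id}
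\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Growth rates of steady state branches in feedforward networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a generic steady state bifurcation of a feedforward network, a cell is expected to grow like $|\lambda|^{1/2^\mu}$, where $\mu$ is found by counting critical cells along paths. Von der Gracht, Nijholt and Rink proved this amplification law for scalar cells, under non-degeneracy conditions whose genericity they left open. We show that these conditions can fail identically, already in a network of four cells, and we prove an unconditional replacement for the law. In every feedforward network, with cells of any dimension, the generic growth rate is $|\lambda|^{k/2^\mu}$ for an integer $k\ge1$. This is optimal, since every pair $(k,\mu)$ occurs for scalar cells, even on asymptotically stable branches. We also determine exactly which patterns of self-loops guarantee $k=1$.
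\end{abstract}

\section*{Introduction}

\paragraph{Summary of main results.}
This article concerns one-parameter bifurcations from a synchronous steady state in homogeneous feedforward networks with asymmetric inputs. The cells whose own linearization becomes singular are called \emph{critical}. Suppose that the maximal cells, which receive no input from other cells, are not critical. Then the synchronous state persists as a branch $X(\lambda)$. Every other branch agrees with it on a \emph{root subnetwork} $B$. For a cell $p\notin B$, let $\mu_p+1$ be the largest number of critical cells outside $B$ on a path ending in $p$. The \emph{amplification law} asserts that
\[
 |x_p(\lambda)-X(\lambda)|\sim|\lambda|^{1/2^{\mu_p}},
\]
where $\sim$ means that the quotient has a positive limit.

For scalar cells this is the main result of von der Gracht, Nijholt and Rink \cite[Theorems 3.21, 3.23, 3.24]{GNR}. Their theorems assume that certain recursively defined sums, in conditions called (L) and (SN), do not vanish. They expect this to be generic in every network, but leave the question open \cite[Remark 3.25]{GNR}. A similar question is left open for critical maximal cells \cite[Remark 3.10]{GNR}. We answer the first question in the negative and the second in the affirmative, and we describe the branches without any such assumption. We call a cell a \emph{relay} if it is neither critical nor maximal.

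\begin{theorem*}[Theorems \ref{thm:max}, \ref{thm:general}, \ref{thm:law}, \ref{thm:iff} and \ref{thm:all}]
Consider a generic one-parameter steady state bifurcation in a feedforward network with $N$ cells of dimension $d$. If the maximal cells are critical, then every cell grows like $|\lambda|^{1/2}$ on every branch. If they are not, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The steady states near the bifurcation point form finitely many branches. Each has a root subnetwork $B$, and for every $p\notin B$ there is an integer $k_p\ge1$ with
\[
 |x_p(\lambda)-X(\lambda)|\sim|\lambda|^{k_p/2^{\mu_p}}.
\]
\item For $d=1$, every pair of integers $k\ge1$, $\mu\ge0$ occurs as $(k_p,\mu_p)$ in some network. Hence the generic growth exponents of feedforward networks are exactly the positive dyadic rationals.
\item Suppose that no relay has all the self-loops of a critical cell. Then $k_p=1$ for all branches and all $p\notin B$, provided that every relay has only one input that is not a self-loop, or the input maps form a semigroup, or $d\ge N^2$.
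\item In every dimension $d$, each pattern of self-loops on a relay that is not covered by the first case of (iii) occurs in a network that violates the amplification law and has no other kind of relay.
\end{enumerate}
\end{theorem*}

\noindent
In particular, the law is always correct as an upper bound on the size of a cell. It is exact in all networks without relays, which include the layered networks.

\paragraph{An example.}
Consider the four-cell feedforward system
\begin{equation}\label{eq:four}\tag{$*$}
\begin{aligned}
 \dot x_o&=f(x_o,x_o,x_o,\lambda), &\qquad \dot x_q&=f(x_q,x_q,x_s,\lambda),\\
 \dot x_s&=f(x_s,x_o,x_o,\lambda), &\qquad \dot x_p&=f(x_p,x_q,x_s,\lambda),
\end{aligned}
\end{equation}
with $f(x,y,z,\lambda)=\lambda x-x^2-3y+z$. The cells $s$ and $p$ are critical, and $q$ is a relay. Take $x_o=0$ and $x_s=\lambda$, so that $x_q=\lambda/3+\OO(\lambda^2)$. Since $p$ receives an input from $s$, the law predicts $|x_p|\sim|\lambda|^{1/2}$. However, subtracting the steady state equations of $p$ and $q$ gives
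\[
 (x_p-x_q)(\lambda-x_p-x_q)=0,
\]
and both solutions grow linearly. No perturbation of $f$ restores the square root, because $x_p=x_q$ is a solution for every $f$.

\paragraph{Background.}
We refer to \cite{GS} for coupled cell systems and their synchrony subspaces. Amplification was first observed for Hopf bifurcations in a chain of three cells, see \cite{EG}. Rink and Sanders \cite{RS} treated chains of any length and found the steady state exponents $1,\frac12,\frac14,\dots$. Soares \cite{So} described the branches of layered networks by their square root orders and slopes.

The closest work is \cite{GNR}. From it we take the setting, the root subnetworks, the numbers $\mu_p$, the cell-by-cell induction and the scalar form of the equations \eqref{eq:lead} for the leading coefficients. The sequel \cite{GNRhigh} uses monoid representations to transfer the scalar asymptotics to cells of higher dimension in fundamental networks, taking the results of \cite{GNR} as its input. Our arguments treat all dimensions directly. Unusual growth rates caused by other mechanisms are known for regular networks \cite{SG} and for hypernetworks \cite{GNRrel}.

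\paragraph{Structure of the article.}
Section \ref{sec:pre} fixes the notation. Section \ref{sec:bif} contains the results that hold in all feedforward networks. Section \ref{sec:law} proves the amplification law for the three classes in (iii). Section \ref{sec:ex} constructs the networks in (ii) and (iv). Two algebraic proofs are deferred to the appendix.

\section{Preliminaries: Feedforward Networks and Genericity}\label{sec:pre}

A network consists of a set $C$ of $N$ cells and a finite set $\Sigma$ of input types. Each type acts as a map $C\to C$, and a distinguished type $\Id$ acts as the identity. Two types may act as the same map; merging them does not change the class of systems below. For $V=\RR^d$ and a smooth map $f\colon V^\Sigma\times\RR\to V$, we consider
\begin{equation}\label{eq:sys}
 \dot x_p=f\big((x_{\sigma(p)})_{\sigma\in\Sigma},\lambda\big),\qquad p\in C.
\end{equation}
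Thus there is an arrow from $\sigma(p)$ to $p$. We write $p\nole q$ if there is a path from $q$ to $p$. If moreover $q\ne p$, we write $q\nog p$ and say that $q$ is \emph{above} $p$.

\begin{defi}[\cite{GNR}]
The network is \emph{feedforward} if $\nole$ is a partial order. The \emph{loop-type} of a cell $p$ is $\LL_p=\{\sigma\in\Sigma\mid\sigma(p)=p\}$, so that $p$ is maximal exactly when $\LL_p=\Sigma$. A \emph{subnetwork} is a set of cells that is closed under all input maps.\fin
\end{defi}

All networks below are feedforward. Assume $f(0,0)=0$ and put
\[
 a_\sigma=\partial_\sigma f(0,0),\qquad \alpha_L=\sum_{\sigma\in L}a_\sigma\quad(L\subseteq\Sigma),\qquad \alpha_p=\alpha_{\LL_p}.
\]
The linearization of \eqref{eq:sys} at the origin is block triangular with diagonal blocks $\alpha_p$. In a generic one-parameter bifurcation, $\alpha_L$ is singular for exactly one loop-type $L=\LL$ of the network, and its zero eigenvalue is simple. We regard $\LL$ as part of the data. The cells of loop-type $\LL$ are \emph{critical}, and $K$ denotes the set of these cells.

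Fix $v\in V$ and $w\in V^*$ with $wv=1$. After a linear change of coordinates in $V$, the tuple $a=(a_\sigma)$ lies in the vector space
\[
 \PP=\{a\mid \alpha_\LL v=0,\ w\alpha_\LL=0\}.
\]
The matrices $a_\tau$ with $\tau\neq\Id$, together with $\alpha_\LL|_{\ker w}$, are free coordinates on $\PP$. If $\LL\ne\Sigma$, the implicit function theorem gives a synchronous branch $X(\lambda)$. In that case we subtract $X(\lambda)$ from every cell, so that $f(0,\lambda)=0$.

\begin{defi}
Let $\FF$ be the vector space of smooth germs $f$ with $f(0,0)=0$ and $a\in\PP$, and with $f(0,\lambda)=0$ if $\LL\ne\Sigma$. A statement holds for \emph{generic} $f$ if it holds wherever some polynomial in finitely many Taylor coefficients, not identically zero on $\FF$, does not vanish.\fin
\end{defi}

Such a statement holds on an open and dense set of Taylor coefficients. Substitute $x_\sigma=\xi v$ for $\sigma\in\LL$ and $x_\sigma=0$ for $\sigma\notin\LL$ in $wf$, and let $A$ and $E$ be the Taylor coefficients of $\xi^2$ and $\lambda\xi$. We always assume the following generic condition.
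\begin{itemize}
\item[(G)] The map $\alpha_\LL|_{\ker w}$ and the maps $\alpha_p$ with $p\notin K$ are invertible, and $AE\neq0$.
\end{itemize}

\section{Steady State Bifurcations in Arbitrary Feedforward Networks}\label{sec:bif}

A \emph{branch} is a germ of a continuous curve of steady states $x(\lambda)$ with $x(0)=0$, defined either for $\lambda\ge0$ or for $\lambda\le0$.

\subsection{Maximal critical cells}

For $d=1$ the following branches were computed in \cite[Theorem 3.7]{GNR}. The new point is that their coefficients do not vanish.

\begin{theorem}\label{thm:max}
Let $\LL=\Sigma$. For generic $f$ there are exactly $2^{|K|}$ branches, all on the same side of $\lambda=0$. On each of them, $x_p=D_p|\lambda|^{1/2}+\OO(\lambda)$ with $D_p\ne0$ for every cell $p$.
\end{theorem}

\begin{proof}
Generically $\ell=w\,\partial_\lambda f(0,0)\ne0$. The maximal cells obey uncoupled copies of one equation, which has a saddle node. Its two solutions have leading coefficients $\pm\zeta v$ with $\zeta=|\ell/A|^{1/2}$. For each choice of signs, the implicit function theorem determines the other cells, and
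\[
 D_p=-\alpha_p^{-1}\sum_{\tau\notin\LL_p}a_\tau D_{\tau(p)}.
\]
So $D_p/\zeta$ is a rational function of $a\in\PP$, and it suffices to show that it is not identically zero.

List the types other than $\Id$ as $\tau_1,\dots,\tau_n$. Take $a_{\tau_j}=\epsilon^jI$ with $\epsilon>0$, and $a_{\Id}=-\sum_ja_{\tau_j}$. Then $\alpha_p=-\sum_{\tau\notin\LL_p}a_\tau$, so $D_p$ is a weighted average of the $D_{\tau(p)}$ with $\tau\notin\LL_p$. As $\epsilon\to0$, the weight of the first such type tends to $1$. By induction from the maximal cells downwards, $D_p/\zeta$ tends to $v$ or to $-v$.
\end{proof}

\subsection{Non-maximal critical cells}

In the rest of the article we assume $\LL\ne\Sigma$.

\begin{defi}[\cite{GNR}]
A \emph{root subnetwork} is a subnetwork $B$ that contains the maximal cells and for which every $\nole$-maximal element of $C\setminus B$ is critical. We allow $B=C$. Given $B$, let $\mu_p+1$ be the largest number of cells of $K\setminus B$ on a path ending in $p$, counting $p$ itself. For $m\ge0$ put $K_m=\{p\in K\mid\mu_p=m\}$.\fin
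\end{defi}

With this convention $\mu_p=-1$ exactly on $B$. For $p\notin B$, the number $\mu_p$ equals $\max_{\tau\notin\LL_p}\mu_{\tau(p)}$ if $p$ is a relay, and exceeds this maximum by one if $p$ is critical.

\subsubsection{Reduction to the critical cells}

Put $\xi_p=wx_p$ for $p\in K$, and $\xi=(\xi_p)_{p\in K}$.

\begin{lemma}\label{lem:red}
Near the origin, the steady state equations are equivalent to
\[
 x_p=\phi_p(\xi,\lambda)\quad(p\in C),\qquad F_p(\xi,\lambda)=0\quad(p\in K).
\]
The smooth germs $\phi_p$ and $F_p$ vanish for $\xi=0$ and depend only on $\lambda$ and the $\xi_q$ with $q\noge p$. If $\xi_q=0$ for all critical $q\nog p$, then
\begin{equation}\label{eq:trans}
 F_p=\xi_p\big(A\xi_p+E\lambda+\OO(\xi_p^2+\lambda^2)\big).
\end{equation}
In general,
\begin{equation}\label{eq:prep}
 F_p=e_p\cdot\big((\xi_p-b_p)^2-\Delta_p\big),
\end{equation}
where $e_p$ is smooth with $e_p(0)=A$, and $b_p,\Delta_p$ are smooth functions of $\lambda$ and the $\xi_q$ with $q\nog p$ that vanish at the origin.
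\end{lemma}

\begin{proof}
Work from the maximal cells downwards, using (G) and the implicit function theorem. For $p\notin K$, solve the equation of $p$ for $x_p$. For $p\in K$, write $x_p=\xi_pv+u_p$ with $u_p\in\ker w$, and solve the $\ker w$-component of the equation for $u_p$. The remaining component is $F_p$. If the cells above $p$ vanish, then $u_p=\OO(\xi_p^2+|\lambda\xi_p|)$, and $w\alpha_\LL=0$ gives \eqref{eq:trans}.

By the Malgrange preparation theorem \cite[Chapter IV]{GG}, a smooth germ that vanishes to order exactly two on the $\xi_p$-axis is a unit times a monic quadratic polynomial in $\xi_p$, with coefficients smooth in the other variables. Completing the square gives \eqref{eq:prep}.
\end{proof}

Let $\KK$ be the algebraically closed field of formal Puiseux series in $\lambda$ over $\CC$. A \emph{formal branch} is a tuple $\xi\in\KK^K$ of series of positive order, possibly zero, that solves the Taylor series of the equations $F_p=0$. By \eqref{eq:prep}, a formal solution on a subnetwork always extends to a formal branch. Put $\eta_p=\partial F_p/\partial\xi_p$. The next statement takes over the role of (L) and (SN). It is proved in the appendix.

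\begin{prop}\label{prop:reg}
For generic $f$, every formal branch has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\eta_p\neq0$ in $\KK$ for all $p\in K$.
\item If $p\in C$ and $w\phi_p=0$ in $\KK$, then $\xi_q=0$ for all critical $q\noge p$.
\end{enumerate}
\end{prop}

\subsubsection{The branches and their growth rates}

\begin{theorem}\label{thm:general}
For every feedforward network, every $d$ and generic $f$, the steady states near the origin form at most $2^{|K|}$ branches on each side of $\lambda=0$. Each branch has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The set $B=\{p\mid x_p\equiv0\}$ is a root subnetwork.
\item For $p\notin B$, the state $x_p$ is a smooth function of $|\lambda|^{1/2^{\mu_p}}$ that vanishes to a finite order $k_p\ge1$. In particular, $|x_p|\sim|\lambda|^{k_p/2^{\mu_p}}$.
\item For small $\lambda\neq0$, each critical cell contributes one small, real, nonzero eigenvalue to the linearization. The branch is determined by the signs of these eigenvalues and of $\lambda$. Hence at most one branch on each side is stable.
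\end{enumerate}
\end{theorem}

\begin{proof}
Fix the sign of $\lambda$. We solve the equations $F_p=0$ from the top downwards. For the moment, define $B$ as the set of cells $p$ such that $\xi_q\equiv0$ for all critical $q\noge p$. This is a root subnetwork, and $x_p\equiv0$ on it. We show by induction that $\xi_p$ is smooth in $|\lambda|^{1/2^{\mu_p}}$ for $p\in K\setminus B$.

Suppose that a solution has been chosen above $p\in K$. If it is zero, \eqref{eq:trans} gives two roots. The root $\xi_p=0$ puts $p$ into $B$. The root $\xi_p=-E\lambda/A+\OO(\lambda^2)$ is smooth in $\lambda$ and gives $\mu_p=0$.

Otherwise $\mu_p\ge1$, and all critical $q\nog p$ have $\mu_q\le\mu_p-1$. Hence $b_p$ and $\Delta_p$ are smooth functions of $t=|\lambda|^{1/2^{\mu_p-1}}$. Identifying $t$ with a root of $\pm\lambda$ in $\KK$, we may regard Taylor series in $t$ as elements of $\KK$. If the Taylor series of $\Delta_p$ were zero, then $\xi_p=b_p$ would lead to a formal branch with $\eta_p=0$. This is excluded by Proposition \ref{prop:reg}(a). Therefore $\Delta_p=t^jh(t)$ with $j\ge1$, $h$ smooth and $h(0)\ne0$. If $h(0)<0$, there is no real root for small $t>0$. If $h(0)>0$, there are exactly two,
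\[
 \xi_p=b_p\pm t^{j/2}\sqrt{h(t)},
\]
and they are smooth in $t^{1/2}=|\lambda|^{1/2^{\mu_p}}$. This completes the induction and bounds the number of branches.

For any $p\notin B$, it follows that $x_p=\phi_p(\xi,\lambda)$ is smooth in $|\lambda|^{1/2^{\mu_p}}$. There is a cell $q\in K_0$ with $q\noge p$, and $\xi_q$ has nonzero Taylor series. By Proposition \ref{prop:reg}(b), so does $wx_p$. This proves (i) and (ii).

By the Schur complement formula, the diagonal block of a critical cell $p$ has determinant $\eta_p\cdot(\det\alpha_\LL|_{\ker w}+o(1))$. Its eigenvalue near zero is therefore $\eta_p\cdot(1+o(1))$. By \eqref{eq:prep}, $\eta_p$ is nonzero at the two roots and has opposite signs there. This proves (iii).
\end{proof}

\begin{defi}
A network with critical loop-type $\LL$ \emph{obeys the amplification law} in dimension $d$ if, for generic $f$, we have $k_p=1$ on every branch and for every $p\notin B$.\fin
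\end{defi}

\subsubsection{Leading coefficients}

For $p\notin B$, let $D_p\in V$ be the coefficient of $|\lambda|^{1/2^{\mu_p}}$ in $x_p$. Then $k_p=1$ means $D_p\ne0$. For $d=1$, this is what (L) and (SN) express in our coordinates.

For $p\in C$ and $q\in K$, define $U_{pq}\in V$ recursively by
\begin{equation}\label{eq:U}
 U_{pq}=\begin{cases}
 0&\text{if $p$ is maximal},\\
 \delta_{pq}\,v&\text{if $p$ is critical},\\
 -\alpha_p^{-1}\sum_{\tau\notin\LL_p}a_\tau U_{\tau(p)q}&\text{if $p$ is a relay}.
 \end{cases}
\end{equation}
For $p,q\in K$ put $T_{pq}=\sum_{\tau\notin\LL}wa_\tau U_{\tau(p)q}$. Let $S(p)$ be the set of critical cells $q$ from which a path leads to $p$ such that all cells after $q$ are relays. In particular $S(p)=\{p\}$ for $p\in K$. We have $U_{pq}=0$ unless $q\in S(p)$. For $m\ge0$, the set $S(p)$ meets $K_m$ if $\mu_p=m$, and does not meet it if $\mu_p<m$.

\begin{lemma}\label{lem:lead}
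On a branch with root subnetwork $B$ we have $D_p=\sum_{q\in K_{\mu_p}}U_{pq}\zeta_q$ for all $p\notin B$, where the real numbers $\zeta_q$ satisfy
\begin{equation}\label{eq:lead}
 A\zeta_p=-E\sgn\lambda\quad(p\in K_0),\qquad
 A\zeta_p^2=-\sum_{q\in K_{m-1}}T_{pq}\zeta_q\quad(p\in K_m,\ m\ge1).
\end{equation}
Conversely, given $B$ and the sign of $\lambda$, each real solution of \eqref{eq:lead} with all $\zeta_p\ne0$ belongs to exactly one branch with root subnetwork $B$.
\end{lemma}

\begin{proof}
We have $f=\sum_\sigma a_\sigma x_\sigma+\OO(|x|^2+|\lambda||x|)$. Expand the equation of $p$ in powers of $|\lambda|^{1/2^{\mu_p}}$. For a relay, the first order terms give the recursion \eqref{eq:U}. For a critical cell, the inputs from other cells are of second order or zero. So $\alpha_\LL D_p=0$, that is, $D_p=\zeta_pv$. Applying $w$ to the second order terms gives \eqref{eq:lead} for $m\ge1$. The case $m=0$ is \eqref{eq:trans}.

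For the converse, choose the zero root on $K\cap B$ and the nonzero root on $K_0$. Let $p\in K_m$ with $m\ge1$, suppose the solution has been constructed above $p$, and put $t=|\lambda|^{1/2^{m-1}}$. At $\xi_p=0$ we have
\[
 F_p=t\sum_{q\in K_{m-1}}T_{pq}\zeta_q+\OO(t^2)=-A\zeta_p^2t+\OO(t^2).
\]
Since $b_p=\OO(t)$, it follows that $\Delta_p=\zeta_p^2t+\OO(t^2)$. The two roots are thus real and equal to $\pm\zeta_pt^{1/2}+\OO(t)$.
\end{proof}

\section{Networks that Obey the Amplification Law}\label{sec:law}

We have to exclude cancellation among the nested square roots that solve \eqref{eq:lead}. Choose complex numbers $\rho_0=-E\sgn(\lambda)/A$ and $\rho_m$ with $\rho_m^2=-\rho_{m-1}/A$. The substitution $\zeta_p=\rho_mz_p$ on $K_m$ turns \eqref{eq:lead} into
\begin{equation}\label{eq:z}
 z_p=1\quad(p\in K_0),\qquad z_p^2=\sum_{q\in K_{m-1}}T_{pq}z_q\quad(p\in K_m,\ m\ge1),
\end{equation}
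and $D_p$ becomes a nonzero multiple of
\[
 Y_p=\sum_{q\in K_{\mu_p}}U_{pq}z_q .
\]
Let $\Omega\supseteq\CC$ be an algebraically closed field. We call $a\in\PP\otimes\Omega$ \emph{regular} if $\alpha_r$ is invertible for every relay $r$. This is all that is needed to define $U$ and $T$.

\begin{lemma}\label{lem:witness}
Suppose that for each root subnetwork $B$ and each $p\notin B$ there is a regular $a\in\PP\otimes\Omega$ such that $Y_p\ne0$ for all solutions of \eqref{eq:z} in $\Omega$. Then the network obeys the amplification law.
\end{lemma}

\begin{proof}
Fix $B$ and $p$, and first regard the entries of $T$ and $U$ as variables. The equations \eqref{eq:z} are triangular and monic. They therefore define an algebra that is free over $\RR[T,U]$, with the squarefree monomials in the $z_q$, $\mu_q\ge1$, as a basis. For $\psi\in V^*$, let $\mathcal N_\psi(T,U)$ be the determinant of multiplication by $\psi(Y_p)$. This polynomial is the product of $\psi(Y_p)$ over all solutions, counted with multiplicity.

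At the given $a$ there are finitely many vectors $Y_p$, all nonzero, so some $\psi\in V^*$ annihilates none of them. Hence $\mathcal N_\psi(T(a),U(a))$ is a nonzero rational function on $\PP$, and $D_p\ne0$ for generic $f$. There are only finitely many pairs $(B,p)$.
\end{proof}

From now on, let $\theta_1,\dots,\theta_n$ be indeterminates and let $\Omega$ be an algebraic closure of $\CC(\theta_1,\dots,\theta_n)$. Put $\Rad_0=\CC$. Let $\Rad_{m+1}\subset\Omega$ be the complex span of all square roots of elements $\sum_i\theta_iy_i$ with $y_i\in\Rad_m$. The following fact is proved in the appendix.

\begin{lemma}\label{lem:rad}
If $y_1,\dots,y_n\in\Rad_m$ and $\sum_i\theta_iy_i=0$, then $y_1=\dots=y_n=0$.
\end{lemma}

To apply it, we need the $T_{pq}$ to be linear in independent parameters. This happens to first order near the subspace
\[
 \PP_0=\{a\in\PP\mid wa_\tau=0\text{ for all }\tau\notin\LL\}.
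\]

\begin{lemma}\label{lem:indep}
Suppose that there is a regular $a^0\in\PP_0$ such that, for every relay $r$, the vectors $U_{rq}(a^0)$ with $q\in S(r)$ are linearly independent. Then the network obeys the amplification law.
\end{lemma}

\begin{proof}
For each $\tau\notin\LL$, take a row vector $\theta_\tau$ of $d$ new indeterminates and put $a_\tau=a^0_\tau+\epsilon v\theta_\tau$. Keep $a_\sigma=a^0_\sigma$ for $\sigma\in\LL$. Then $a\in\PP\otimes\Omega$, the vectors $U_{rq}(\epsilon)$ are rational in $\epsilon$ without a pole at $0$, and
\[
 T_{pq}=\epsilon\,T'_{pq}(\epsilon),\qquad T'_{pq}(\epsilon)=\sum_{\tau\notin\LL}\theta_\tau U_{\tau(p)q}(\epsilon).
\]

Fix $B$, and consider a solution of \eqref{eq:z} with the data $T'(0)$ and $U(0)$. We claim that $z_q\in\Rad_m\setminus\{0\}$ for $q\in K_m$. This is clear for $m=0$. Suppose it holds for $m$. For any cell $r$, the vector $Y^m_r=\sum_{q\in K_m}U_{rq}(0)z_q$ has entries in $\Rad_m$. If $\mu_r=m$, this vector is nonzero, because it equals $z_rv$ for a critical cell and the independence hypothesis applies to a relay. For $p\in K_{m+1}$ we have
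\[
 z_p^2=\sum_{\tau\notin\LL}\theta_\tau Y^m_{\tau(p)},
\]
and $\mu_{\tau(p)}=m$ for some $\tau\notin\LL$. So $z_p\in\Rad_{m+1}$, and $z_p\ne0$ by Lemma \ref{lem:rad}. This proves the claim, and it shows that $Y_p\ne0$ for all $p\notin B$.

Given $p\notin B$, we therefore have $\mathcal N_\psi(T'(0),U(0))\ne0$ for some $\psi$. Hence $\mathcal N_\psi(T'(\epsilon),U(\epsilon))\ne0$ for some $\epsilon\ne0$ at which $a$ is regular. Replacing $T'$ by $\epsilon T'$ only multiplies the solutions by a nonzero constant on each $K_m$. Now Lemma \ref{lem:witness} applies.
\end{proof}

\begin{theorem}\label{thm:law}
Suppose that $\LL\not\subseteq\LL_r$ for every relay $r$. Then the network obeys the amplification law in dimension $d$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item Every relay has exactly one input that is not a self-loop. This includes all networks without relays.
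\item The input maps are closed under composition.
\item $d\ge N^2$.
\end{enumerate}
In these cases, for generic $f$, the branches with root subnetwork $B$ correspond bijectively to the real solutions of \eqref{eq:lead}.
\end{theorem}

\begin{proof}
The last statement follows from the first by Lemma \ref{lem:lead}. For a relay $r$ we have
\[
 \alpha_r=\alpha_\LL+\sum_{\sigma\in\LL_r\setminus\LL}a_\sigma-\sum_{\sigma\in\LL\setminus\LL_r}a_\sigma .
\]
The last sum is not empty, and its terms are free coordinates on $\PP_0$. So a generic element of $\PP_0$ is regular. Linear independence is a Zariski open condition. The hypothesis of Lemma \ref{lem:indep} may therefore be checked for one relay at a time.

\medskip\noindent\textbf{Case (a).}
Each relay has loop-type $\Sigma\setminus\{\tau\}$ with $\tau\in\LL\setminus\{\Id\}$. Thus $S(r)$ has at most one element $q$. The vector $U_{rq}$ is obtained from $v$ by applying matrices $-\alpha_{r'}^{-1}a_\tau$ with $\tau\in\LL\setminus\{\Id\}$. These are generically invertible on $\PP_0$, so $U_{rq}\ne0$ and Lemma \ref{lem:indep} applies.

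\medskip\noindent\textbf{Case (b).}
By (a) we may assume that there is a relay. Let $\Theta$ be the set of types whose image contains no relay. Then $\Id\notin\Theta$.

Let $\pi$ be the composition of all maps in $\LL$ in some order, and let $\kappa\in\Sigma$ act as $\pi^N$. Since $\sigma(p)\noge p$ for all $\sigma$ and $p$, each cell $\kappa(p)$ is fixed by $\pi$, and hence by every factor of $\pi$. By hypothesis it is not a relay. Also, $\kappa$ fixes the critical cells. Hence $\kappa\in\Theta\cap\LL$. If $q\nog p$ is critical, then $q=\sigma(p)$ for some $\sigma\in\Sigma$. Taking $\tau$ to act as $\kappa\circ\sigma$, we find that
\begin{equation}\label{eq:direct}
 \text{every critical $q\nog p$ equals $\tau(p)$ for some $\tau\in\Theta$.}
\end{equation}

Take scalar indeterminates $\theta_\tau$ for $\tau\in\Theta$, and let $\beta=\sum_{\tau\in\Theta\cap\LL}\theta_\tau\ne0$. Put $a_\tau=\theta_\tau I$ for $\tau\in\Theta$, $a_{\Id}=-\beta I$, and $a_\sigma=0$ for all other types. Then $\alpha_\LL=0$, and $\alpha_r=-\beta I$ for every relay. So $a$ is a regular element of $\PP\otimes\Omega$. For $p\in K_{m+1}$, and for a relay $r$ with $\mu_r=m\ge0$, we obtain
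\[
 z_p^2=\sum_{\tau\in\Theta\colon\tau(p)\in K_m}\theta_\tau z_{\tau(p)},\qquad
 Y_r=\beta^{-1}\sum_{\tau\in\Theta\colon\tau(r)\in K_m}\theta_\tau z_{\tau(r)}\,v .
\]
Neither sum is empty, by \eqref{eq:direct}. Induction on $m$ with Lemma \ref{lem:rad} gives $z_q\in\Rad_m\setminus\{0\}$ for $q\in K_m$, and then $Y_r\ne0$. Now apply Lemma \ref{lem:witness}.

\medskip\noindent\textbf{Case (c).}
Fix a relay $r$. For each $q\in S(r)$, choose distinct cells $r=r_0,r_1,\dots,r_j=q$ with $r_i=\tau_i(r_{i-1})$, all but the last of which are relays. Record the word $\omega_q=\tau_1\cdots\tau_j$. Let $W$ consist of the empty word and all suffixes of these words. As $|W|\le N^2\le d$, we can label $|W|$ of the coordinates of $V$ as $x[\omega]$, $\omega\in W$. Define a linear map $l=\sum_\sigma a_\sigma x_\sigma$ by
\[
 l[\emptyset]=\sum_{\sigma\in\LL}\big(x_\sigma[\emptyset]-x_{\Id}[\emptyset]\big),\qquad
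 l[\tau\omega]=x_\tau[\omega]-x_{\Id}[\tau\omega],
\]
and by $-x_{\Id}$ in the unlabelled coordinates.

For a loop-type $L$, the matrix $\alpha_L$ is triangular with diagonal entries $-|\LL\setminus L|,-1,\dots,-1$. It is thus invertible for every relay. The matrix $\alpha_\LL$ has a simple zero eigenvalue with left null vector $x\mapsto x[\emptyset]$. After a linear change of coordinates, this functional is $w$ and $v$ spans the kernel. Then $a$ is a regular element of $\PP_0$.

By \eqref{eq:U}, every relay $r'$ satisfies $\sum_\sigma a_\sigma U_{\sigma(r')q'}=0$, so $U_{r'q'}[\tau\omega]=U_{\tau(r')q'}[\omega]$. Following the chosen cells, we get
\[
 U_{rq'}[\omega_q]=U_{qq'}[\emptyset]=\delta_{qq'}\qquad(q,q'\in S(r)).
\]
These vectors are therefore independent, and Lemma \ref{lem:indep} applies.
\end{proof}

\section{Examples with Forced Cancellation}\label{sec:ex}

In this section each network has a single maximal cell $o$, so that $x_o\equiv0$. We specify a cell by its loop-type and the sources of its remaining inputs.

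\subsection{Loop-types that allow the law to fail}

\begin{lemma}\label{lem:ex1}
Let $\LL\subsetneq L\subsetneq\Sigma$. There is a network of four cells, with one relay of loop-type $L$, that violates the amplification law in every dimension for generic $f$.
\end{lemma}

\begin{proof}
Let $s$ be critical with remaining inputs from $o$. Let $q$ have loop-type $L$ and remaining inputs from $s$. Let $p$ be critical, with the inputs in $L\setminus\LL$ from $q$ and those in $\Sigma\setminus L$ from $s$. Choose the nonzero solution $x_s=\OO(\lambda)$. Then $x_q=\OO(\lambda)$. The equations of $p$ and $q$ coincide when $x_p=x_q$, so this choice completes a branch. On it, $\mu_p=1$ and $x_p=\OO(\lambda)$.
\end{proof}

\begin{remk}
The simplest instance is \eqref{eq:four}. Adding the constant input map with value $o$ turns its input maps into a monoid of four elements, and $\sigma\mapsto\sigma(p)$ identifies this monoid with $C$. The result is a fundamental network in the sense of \cite{GNRhigh}, in which $x_p=x_q$ is still a solution. So the first hypothesis of Theorem \ref{thm:law} cannot be omitted in any of the cases (a)--(c), even for fundamental networks.\fin
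\end{remk}

The next construction uses the Amitsur--Levitzki theorem \cite{AL}: any $d\times d$ matrices $M_1,\dots,M_{2d}$ satisfy $\sum_{\pi\in S_{2d}}\sgn(\pi)M_{\pi(1)}\cdots M_{\pi(2d)}=0$.

\begin{lemma}\label{lem:ex2}
Let $\Id\in L\subset\Sigma$ with $L\neq\LL$ and $|\Sigma\setminus L|\ge2$. For every $d$ there is a network, all of whose relays have loop-type $L$, that violates the amplification law in dimension $d$ for generic $f$.
\end{lemma}

\begin{proof}
Let $s$ be critical with remaining inputs from $o$. Let $s_+$ and $s_-$ be critical with remaining inputs from $s$. Generically $\sum_{\tau\notin\LL}wa_\tau v\ne0$. By Lemma \ref{lem:lead}, for one sign of $\lambda$ there is a branch with $\mu_{s_\pm}=1$ and $D_{s_\pm}=\pm\zeta v\ne0$.

Consider the noncommutative polynomial
\[
 P(\mathsf y,\mathsf z)=\sum_{\pi\in S_{2d}}\sgn(\pi)\,\mathsf y^{\pi(1)}\mathsf z\,\mathsf y^{\pi(2)}\mathsf z\cdots\mathsf y^{\pi(2d)}\mathsf z .
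\]
It vanishes on $d\times d$ matrices, and its monomials are distinct words of equal length. Add a relay $r_\omega$ of loop-type $L$ for every proper prefix $\omega$ of these words, including the empty prefix. If $\omega$ is a monomial of $P$, let $r_\omega$ denote $s_+$ or $s_-$ according to its sign. For any other word, let $r_\omega$ denote $o$.

Choose distinct $\tau_1,\tau_2\notin L$. The relay $r_\omega$ receives its $\tau_1$-input from $r_{\omega\mathsf y}$, its $\tau_2$-input from $r_{\omega\mathsf z}$, and its remaining inputs from $o$. The branch extends uniquely to these relays, and they all have $\mu=1$. With $M_i=-\alpha_L^{-1}a_{\tau_i}$, the recursion \eqref{eq:U} gives
\[
 D_{r_\emptyset}=\zeta\,P(M_1,M_2)\,v=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:iff}
Fix $\Sigma$ and $\LL$. Let $\mathfrak R$ be a family of subsets of $\Sigma$ that contain $\Id$ and differ from $\LL$ and $\Sigma$. Consider all feedforward networks whose relays have loop-types in $\mathfrak R$.
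\begin{enumerate}[label=(\roman*)]
\item Let $d\ge1$. All these networks obey the amplification law in dimension $d$ if and only if every $L\in\mathfrak R$ has the form $\Sigma\setminus\{\tau\}$ with $\tau\in\LL$.
\item Each of these networks obeys the law in all sufficiently large dimensions if and only if no $L\in\mathfrak R$ contains $\LL$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm:law}(a) and (c). Necessity in (ii) is Lemma \ref{lem:ex1}. If $L$ is not of the form in (i), then $L\supsetneq\LL$ or $|\Sigma\setminus L|\ge2$. So Lemma \ref{lem:ex1} or Lemma \ref{lem:ex2} applies.
\end{proof}

\subsection{Every dyadic exponent occurs}

We now take $d=1$, $\Sigma=\{\Id,1,2,3,4\}$ and $\LL=\{\Id\}$. Thus $a_{\Id}=0$, and generically $a_1a_2a_3a_4\ne0$. We use relays to add, negate and multiply states to leading order.

For $\{i,j,k\}=\{1,2,3\}$, consider a relay of loop-type $\{\Id,i\}$ with inputs $y_j,y_k$ of types $j,k$ and with its input of type $4$ from $o$. Its steady state is a smooth function
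\[
 g_i(y_j,y_k)=-\frac{a_jy_j+a_ky_k}{a_i}+\OO\big(|y|^2+|\lambda||y|\big),
\]
whose dependence on $\lambda$ we suppress. A \emph{circuit} is a germ obtained from variables and the constant $0$ by composing $g_1,g_2,g_3$. Every circuit vanishes when its variables do, for all $\lambda$. Its value at the states of given cells is the state of a cell in a larger feedforward network, obtained by adding one relay for each occurrence of a $g_i$.

Let $h_{ij}(y)$ be $g_i$ with $y_j=y$ and $y_k=0$. Its linear part is $-(a_j/a_i)y$. The circuits
\[
 \nu(y)=h_{12}(h_{23}(h_{31}(y))),\qquad y\oplus z=g_1\big(h_{21}(y),h_{31}(z)\big)
\]
therefore have linear parts $-y$ and $y+z$, whatever the values of the $a_i$. Let $\mm$ be the ideal of smooth germs in $(y,z,\lambda)$ that vanish at the origin.

\begin{lemma}\label{lem:prod}
For every $j\ge0$ there is a circuit $\Pi_j$, whose construction does not depend on $f$, such that
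\[
 \Pi_j(y,z)\in 2c\,yz+yz\,\mm+\mm^{j+2}.
\]
The constant $c$ does not depend on $j$ and is nonzero for generic $f$.
\end{lemma}

\begin{proof}
The circuit $e(y)=y\oplus\nu(y)$ has no linear part, so $e(y)\equiv cy^2+c'\lambda y$ modulo $\mm^3$. The coefficient $c$ is a polynomial in the Taylor coefficients of $f$ and $(a_1a_2a_3)^{-1}$. To see that it is not identically zero, take $f=x_{\Id}^2+x_1+x_2+x_3$. Then $g_i=h(y_j+y_k)$ with $h(u)=-u-u^2+\OO(u^3)$, and $h(h(u))=u+\OO(u^3)$. Hence
\[
 e(y)=h\big(h(y)+h^{\circ4}(y)\big)=h\big(-y^2+\OO(y^3)\big)=y^2+\OO(y^3).
\]

Now define
\[
 \Pi_0(y,z)=e(y\oplus z),\qquad
 \Pi_{j+1}(y,z)=\Pi_j(y,z)\oplus\nu\big(\Pi_j(y,0)\oplus\Pi_j(0,z)\big).
\]
We claim that $\Pi_j\in\mm^2$, that its $yz$-coefficient is $2c$, and that $\Pi_j(y,0),\Pi_j(0,z)\in\mm^{j+2}$. This holds for $j=0$. For the induction step we use
\[
 u_1\oplus\nu(u_2\oplus u_3)=u_1-u_2-u_3+\OO\big(|u|^2+|\lambda||u|\big).
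\]
It gives $\Pi_{j+1}\equiv\Pi_j(y,z)-\Pi_j(y,0)-\Pi_j(0,z)$ modulo $\mm^3$, which proves the first two assertions. With $u=\Pi_j(y,0)$ it also gives
\[
 \Pi_{j+1}(y,0)=u\oplus\nu(u\oplus0)\in u\,\mm\subseteq\mm^{j+3},
\]
and the same argument applies to $\Pi_{j+1}(0,z)$. This proves the claim.

Finally, $\Pi_j(y,z)-\Pi_j(y,0)-\Pi_j(0,z)$ vanishes for $y=0$ and for $z=0$. It is therefore $yz$ times a smooth germ, whose value at the origin is $2c$.
\end{proof}

\begin{theorem}\label{thm:all}
Let $k\ge1$ and $m\ge0$ be integers. There is a feedforward network with scalar cells and four input types besides $\Id$, and a cell $p$ in it, such that for generic $f$ some branch satisfies
\[
 \mu_p=m,\qquad |x_p|\sim|\lambda|^{k/2^m}.
\]
This branch is asymptotically stable if $a_1,a_2,a_3<0<a_4$ and $a_1+a_2+a_3+a_4<0$.
\end{theorem}

\begin{proof}
Take critical cells $s_0,\dots,s_m$. For $j\ge1$, the cell $s_j$ receives its input of type $4$ from $s_{j-1}$. All remaining inputs of these cells come from $o$. The equations \eqref{eq:lead} read
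\[
 A\zeta_0=-E\sgn\lambda,\qquad (A\zeta_j)^2=-a_4A\zeta_{j-1}.
\]
We can choose the sign of $\lambda$, and then the successive square roots, so that $a_4A\zeta_j<0$ for all $j$. Lemma \ref{lem:lead} yields a branch with $|x_{s_m}|\sim t$, where $t=|\lambda|^{1/2^m}$.

Add relays that compute
\[
 y_1=x_{s_m},\qquad y_{j+1}=\Pi_j(y_j,y_1)\quad(1\le j<k).
\]
If $|y_j|\sim t^j$, then Lemma \ref{lem:prod} and $\lambda=\OO(t)$ give $y_{j+1}=2c\,y_jy_1+\OO(t^{j+2})$, so $|y_{j+1}|\sim t^{j+1}$. The cell $p$ with state $y_k$ therefore satisfies $|x_p|\sim t^k$. Since $p\nole s_m$ and no critical cells were added, $\mu_p=m$.

The linearization along the branch is triangular. The diagonal entry of $s_j$ has the sign of $A\zeta_j$, which is negative if $a_4>0$. The other diagonal entries tend to $a_1$, $a_2$, $a_3$ or $a_1+a_2+a_3+a_4$. This proves the stability statement.
\end{proof}

\begin{remk}
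Theorem \ref{thm:iff} classifies families of networks. For an individual network, deciding whether the law holds with $d=1$ is coNP-hard.

Indeed, let $n_1,\dots,n_l$ be nonzero integers. Deciding whether a nonempty subfamily sums to zero is a form of the NP-complete subset sum problem \cite{GJ}. Take $l$ critical cells with states $y_1,\dots,y_l$ and remaining inputs from $o$. Use $\oplus$ to double and add, and $\nu$ to change signs, so as to build circuits with linear parts $n_iy_i$. Then add these one at a time. Reusing cells gives a network of polynomial size.

The branches on either side correspond to the sets $J=\{i\mid y_i\not\equiv0\}$, and the nonzero $y_i$ are equal. The linear part of each relay is a nonzero multiple of some $y_i$ or of some partial sum $\sum_{i\le j}n_iy_i$. So the law fails exactly when some nonempty set $J\cap\{1,\dots,j\}$ has zero sum.\fin
\end{remk}

\begin{remk}
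We have not determined which of the exponents allowed by Theorem \ref{thm:general} occur in a prescribed dimension $d\ge2$. Nor do we claim that the bound $N^2$ in Theorem \ref{thm:law}(c) is optimal, although by Lemma \ref{lem:ex2} it cannot be replaced by a constant.\fin
\end{remk}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
We verify (a) and (b) for one explicit response function, and then pass to generic $f$.

\medskip\noindent\emph{Step 1: a model.}
Let $\gamma_\tau$, $\tau\ne\Id$, be distinct powers of two, and put $\gamma_{\Id}=-\sum_{\tau\in\LL\setminus\{\Id\}}\gamma_\tau$. Among the sets $L$ containing $\Id$, the sum $\sum_{\sigma\in L}\gamma_\sigma$ vanishes only for $L=\LL$. With $y_\sigma=wx_\sigma$, define
\[
 f_*=\Big(y_{\Id}^2-\lambda y_{\Id}+\sum_{\sigma\in\Sigma}\gamma_\sigma y_\sigma\Big)v-(x_{\Id}-y_{\Id}v).
\]
Then $f_*$ lies in $\FF$ and satisfies (G). A formal branch of $f_*$ gives a solution $y_p=w\phi_p\in\KK$ of
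\begin{equation}\label{eq:model}
 y_p^2-\lambda y_p+\sum_{\sigma\in\Sigma}\gamma_\sigma y_{\sigma(p)}=0\qquad(p\in C),
\end{equation}
and $\eta_p=2y_p-\lambda$ for $p\in K$. This is a triangular system of monic quadratic equations. In any extension field of $\CC(\lambda)$ it has at most $2^N$ solutions, and they are algebraic over $\CC(\lambda)$.

We examine these solutions at $\lambda=\infty$. With $\epsilon=1/\lambda$ and $z_p=\epsilon y_p$, the system \eqref{eq:model} becomes
\[
 z_p^2-z_p+\epsilon\sum_{\sigma\in\Sigma}\gamma_\sigma z_{\sigma(p)}=0 .
\]
By the implicit function theorem, it has one solution in $\RR[[\epsilon]]^C$ for each initial value $z(0)\in\{0,1\}^C$. These are $2^N$ solutions, so there are no others in an algebraic closure of $\CC((\epsilon))$. The field generated by our $y_p$ embeds over $\CC(\lambda)$ into that algebraic closure. Both (a) and (b) concern the vanishing of elements of this field. It therefore suffices to check them for the $2^N$ power series solutions.

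Property (a) is clear, since $2z_p-1=\pm1+\OO(\epsilon)$. For (b), let $\delta_p$ be the least number of arrows on a path to $p$ from a cell $q$ with $z_q(0)=1$. Put $\delta_p=\infty$ if there is no such path. If $\delta_p>0$, then $z_p(0)=0$ and
\[
 z_p=\frac{\epsilon}{1-z_p-\epsilon\gamma_{\Id}}\sum_{\tau\ne\Id}\gamma_\tau z_{\tau(p)}.
\]
All $\gamma_\tau$ in this sum are positive. Moreover $\delta_{\tau(p)}\ge\delta_p-1$ for all $\tau$, with equality for some $\tau$ if $\delta_p$ is finite. Induction on $j$ now shows that $z_p=\OO(\epsilon^{j+1})$ when $\delta_p>j$, and that $z_p$ has a positive coefficient of $\epsilon^j$ when $\delta_p=j$. Hence $z_p=0$ if and only if $\delta_p=\infty$. In that case $\delta_q=\infty$ for all $q\noge p$, which proves (b) for $f_*$.

\medskip\noindent\emph{Step 2: generic $f$.}
Let $R$ be the ring of polynomials in the Taylor coefficients of $f\in\FF$, with $A$, $E$ and the determinants in (G) inverted. Implicit differentiation shows that the Taylor series of $\phi_p$ and $F_p$ have coefficients in $R$. Formal Weierstrass division by $F_p$ with respect to $\xi_p$ requires only the inverse of $A$. Applying it to one cell after another shows that
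\[
 \mathcal A=R[[\lambda,\xi]]/(F_p\mid p\in K)
\]
is a free $R[[\lambda]]$-module of rank $2^{|K|}$, with the squarefree monomials in $\xi$ as a basis.

For $h\in\mathcal A$, let $\chi_h(Z)\in R[[\lambda]][Z]$ be the characteristic polynomial of multiplication by $h$. Evaluate its coefficients at any $f$ satisfying (G), and extend scalars to $\KK$. Then
\[
 \chi_h(Z)=\prod_\xi\big(Z-h(\xi,\lambda)\big),
\]
where $\xi$ runs over the formal branches of $f$, with multiplicities. If an element of $R[[\lambda]]$ is nonzero at $f_*$, then one of its coefficients is a nonzero element of $R$. It is therefore nonzero at generic $f$.

By Step 1 this applies to $\chi_{\eta_p}(0)$, which proves (a) for generic $f$. Whenever (a) holds, each of the successive quadratic equations has two distinct roots. So there are exactly $2^{|K|}$ formal branches, each of multiplicity one.

Fix $p\in C$, and let $j$ be the number of critical cells $q\noge p$. Under (a), exactly $n=2^{|K|-j}$ formal branches vanish on all these cells, and $w\phi_p=0$ on them. Up to sign, the coefficient of $Z^n$ in $\chi_{w\phi_p}$ is thus the product of $w\phi_p$ over the remaining branches. It is nonzero at $f_*$ by Step 1, and hence nonzero at generic $f$. This proves (b).
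\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rad}]
By induction, the elements of $\Rad_m$ are integral over $\CC[\theta]$, and $\Rad_m$ is invariant under the automorphisms of $\Omega$ over $\CC(\theta)$.

Suppose that $y_i\ne0$. The negative of the degree in $\theta_i$ is a valuation on $\CC(\theta)$, and valuations extend to algebraic extensions. We obtain a map $\deg\colon\Omega\to\mathbb Q\cup\{-\infty\}$ with
\[
 \deg(yy')=\deg y+\deg y',\qquad \deg(y+y')\le\max\{\deg y,\deg y'\}.
\]
If $\deg\le\delta$ on $\Rad_m$, then $\deg\le(1+\delta)/2$ on $\Rad_{m+1}$. Hence $\deg\le1-2^{-m}<1$ on $\Rad_m$.

The product of the conjugates of $y_i$ lies in $\CC(\theta)$ and is integral over $\CC[\theta]$, so it is a nonzero polynomial. Some conjugate of $y_i$ therefore has degree at least $0$. After applying an automorphism to the relation $\sum_j\theta_jy_j=0$, we may assume that $\deg y_i\ge0$. Then $\theta_iy_i$ has degree at least $1$, while every other term has degree less than $1$. This is a contradiction.
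\end{proof}

\end{document}
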